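\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\boldsymbol{L}}
\newcommand{\Strip}{\mathcal{S}}
\newcommand{\Ring}{\mathcal{R}}
\newcommand{\Ball}{\mathfrak{B}}
\newcommand{\fY}{\mathsf{Y}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Mirzakhani's Recursion at Finite Coupling]{Mirzakhani's Recursion, Virasoro Constraints and the KdV Hierarchy at Finite Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mulase and Safnuk identified Mirzakhani's recursion with Virasoro constraints on a formal KdV $\tau$-function. That series diverges at every non-zero value of the coupling $\hbar$. We fix $\hbar\neq0$ and treat the recursion, summed over all genera, as a system of integral equations. In a natural class of analytic functions on which the integrals converge, the system has a solution if and only if $\hbar$ is not real, and then it has exactly one. This solution comes from a convergent KdV $\tau$-function, satisfies the Virasoro constraints exactly, and has the Weil-Petersson volumes as its asymptotic expansion. If faster growth is allowed, the Virasoro constraints have families of solutions of arbitrarily large dimension.
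\end{abstract}
\maketitle

\section{Introduction}

Mirzakhani \cite{Mir1,Mir2} computed the Weil-Petersson volumes
\[
\Vol_{g,n}(\LL)=\int_{\overline{\mathcal M}_{g,n}}\exp\Bigl(2\pi^2\kappa_1+\frac12\sum L_i^2\psi_i\Bigr)
\]
by an integral recursion. Mulase and Safnuk \cite{MS} showed that it is equivalent to Virasoro constraints on the generating function $G(s,t_0,t_1,\dots)$ of $\kappa_1$ and $\psi$ intersections. They also showed that the constraints determine $G$, and that $\exp(G)$ is a $\tau$-function of the KdV hierarchy. Liu and Xu \cite{LX} extended this to all $\kappa$ classes, and Eynard and Orantin \cite{EO} recast the recursion as topological recursion; see \cite{XZ} for recent developments.

These are theorems about formal series. The volumes grow like $(2g)!$ \cite{MZ}, so no coefficient of $t_0^n$ in $G$ converges when $s$ is a non-zero number. Giving a meaning to the sum over genera is the problem of non-perturbative Jackiw-Teitelboim gravity. Several inequivalent completions have been proposed in physics, by contours of matrix integrals \cite{SSS}, by modified string equations \cite{Joh}, and by transseries \cite{EGGLS}. When only finitely many KdV times are non-zero, the string equation is an ordinary differential equation. Its solutions are described by Stokes data \cite{Moo}, and Bertola and Cafasso \cite{BC} obtained some of them as limits of Kontsevich integrals. The volumes require infinitely many times.

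We show that Mirzakhani's recursion itself selects a completion, at every non-real value of the coupling and with no condition on its asymptotics in the coupling. All the conclusions of \cite{MS} then hold for actual functions. To our knowledge, existence and uniqueness for the summed recursion have not been treated before.

To state the results, put $v_n=\sum_g\hbar^{2g-2+n}\Vol_{g,n}$, where the sum is over stable $(g,n)$ and $\Vol_{1,1}(L)=(L^2+4\pi^2)/48$. Mirzakhani's recursion says that, for all $n\ge1$,
\begin{equation}\label{eq:Mir}
\begin{split}
\frac1\hbar\frac{\partial}{\partial L_1}\bigl(L_1v_n(\LL)\bigr)
={}&\frac12\int_0^\infty\!\!\int_0^\infty xy\,H(x+y,L_1)\,P_n(x,y)\,dx\,dy\\
&+\frac12\sum_{j=2}^n\sum_\pm\int_0^\infty x\,H(x,L_1\pm L_j)\,v_{n-1}(x,\LL_{\widehat{1,j}})\,dx\\
&+\delta_{n,3}+\delta_{n,1}\frac{3L_1^2+4\pi^2}{48}.
\end{split}
\end{equation}
Here a hat marks omitted indices, and
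\begin{gather*}
H(x,L)=\frac1{1+e^{(x+L)/2}}+\frac1{1+e^{(x-L)/2}},\\
P_n(x,y)=v_{n+1}(x,y,\LL_{\hat1})+\sum_{I\sqcup J=\{2,\dots,n\}}v_{|I|+1}(x,\LL_I)\,v_{|J|+1}(y,\LL_J).
\end{gather*}

From now on $\hbar$ is a non-zero complex number, and \eqref{eq:Mir}, for real $\LL$, is a system of equations for unknown functions $v_n$. It is no longer recursive, since $v_{n+1}$ appears on the right. The kernel decays like $e^{-x/2}$ and has its first poles on the boundary of the strip $\Strip=\{|\im L|\le2\pi\}$. This suggests the following class. A sequence $(v_n)_{n\ge1}$ has \emph{type $c$}, where $c\ge0$, if each $v_n$ is symmetric, even in each variable, continuous on $\Strip^n$ and holomorphic in its interior, and if for some $C$
\begin{equation}\label{eq:type}
|v_n(\LL)|\le C^n\,n!\,\exp\Bigl(c\sum|\re L_i|\Bigr),\qquad\LL\in\Strip^n .
\end{equation}
It is \emph{admissible} if it has type $c$ for some $c<1/2$. The condition on $c$ makes the integrals converge, and the dependence on $n$ makes the generating function converge.

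\begin{theorem}\label{thm:main}
Let $\hbar\neq0$. The system \eqref{eq:Mir} has an admissible solution if and only if $\hbar\notin\R$, and this solution is unique. The functions $v_n$ are entire in $\LL$ and holomorphic in $\hbar$ on all of $\C\setminus\R$. For real $\LL$,
\[
v_n(\LL)\sim\sum_g\hbar^{2g-2+n}\Vol_{g,n}(\LL)
\]
as $\hbar\to0$ in any closed subsector of $\C\setminus\R$.
\end{theorem}

Write $\partial_k=\partial/\partial t_k$ and $D(L)=\sum_k\frac{L^{2k}}{2^kk!}\partial_k$. The \emph{potential} of a sequence $(v_n)$ is the power series $F(t_0,t_1,\dots)$ with $F(0)=0$ and $v_n(\LL)=D(L_1)\cdots D(L_n)F|_{t=0}$. For $k\ge-1$ let
\begin{multline*}
V_k=-\frac1{2\hbar}\sum_{i\ge0}(2i+2k+3)!!\,\frac{(-4\pi^2)^i}{(2i+1)!}\,\partial_{i+k+1}
+\frac12\sum_{j\ge0}\frac{(2j+2k+1)!!}{(2j-1)!!}\,t_j\partial_{j+k}\\
+\frac14\sum_{a+b=k-1}(2a+1)!!\,(2b+1)!!\,\partial_a\partial_b+\frac{\delta_{k,-1}t_0^2}4+\frac{\delta_{k,0}}{16},
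\end{multline*}
with $\partial_{-1}=0$. These are the operators of \cite{MS} after the substitution $s=2\pi^2\hbar^{2/3}$, $t_k\mapsto\hbar^{(2k+1)/3}t_k$. (The constant $1/16$ is the one in their boson representation.) Thus $\hbar\notin\R$ means $s^3\notin[0,\infty)$. If the $v_n$ are entire, the sum over $i$ converges in every coefficient of $V_k\exp(F)$.

\begin{theorem}\label{thm:Vir}
\begin{enumerate}
\item For $\hbar\notin\R$, the potential $F$ of the solution in Theorem~\ref{thm:main} converges near the origin in any finite set of the variables $t_k$. The function $\exp(F)$ is a $\tau$-function of the KdV hierarchy, and $V_k\exp(F)=0$ for all $k\ge-1$.
\item For admissible sequences of entire functions, the Virasoro constraints are equivalent to \eqref{eq:Mir}. In this class they determine $F$.
\item For every $\hbar\neq0$, real or not, and every $d\ge1$, there is a $d$-parameter family of distinct convergent KdV $\tau$-functions $\exp(F)$ annihilated by all $V_k$. Their $v_n$ are entire and have type $c$ for some finite $c$.
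\end{enumerate}
\end{theorem}

So at finite coupling the integral recursion holds more information than its differential form, namely the restriction $c<1/2$. We stress that KdV is a conclusion, and is not assumed in the uniqueness statement.

The solution is built from a Riemann-Hilbert problem of the kind used in \cite{Moo,BC}, with a transcendental phase. The passage from that problem to the Virasoro constraints follows Berg\`ere and Eynard \cite{BE}. Two further arguments carry the proof.

The first shows that the problem is solvable for every $|\hbar|$, by a minimum principle. This is a relative of the pole-free property of the tritronqu\'ee solution of Painlev\'e~I \cite{CHT}. Our positive function was suggested by the equivariant holomorphic maps of Deroin and Tholozan \cite{DT}.

The second shows that every admissible solution solves the same Riemann-Hilbert problem. It uses the second order equation of a degenerate field \cite{BPZ}, which we analyze by Ovsyannikov's method of shrinking domains.

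Two questions remain open.
\begin{enumerate}
\item Does uniqueness persist if $C^nn!$ in \eqref{eq:type} is replaced by arbitrary constants?
\item What are all the solutions of the Virasoro constraints of a given type $c\ge1/2$?
\end{enumerate}

Section~\ref{sec:rec} compares the recursion with the Virasoro constraints. Section~\ref{sec:RH} constructs $\tau$-functions from Riemann-Hilbert problems, and section~\ref{sec:pos} solves the problem we need. Section~\ref{sec:uniq} proves uniqueness, and non-existence for real $\hbar$.

\section{The Recursion Relation at Finite Coupling}\label{sec:rec}

\subsection{Notations}
All statements are invariant under $(\hbar,v_n)\mapsto(-\hbar,(-1)^nv_n)$. We therefore assume $\hbar=re^{i\beta}$ with $0\le\beta\le\pi$. Put $\zeta=z^2$ and
\[
\theta(z)=\frac{\sin2\pi z-2\pi z\cos2\pi z}{8\pi^3},\qquad
T(z)=\sum_k\frac{t_kz^{2k+1}}{(2k+1)!!},\qquad \Phi=T-\frac\theta\hbar .
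\]
A prime on a function of $z$ denotes $\partial_z$, so $\theta'=z\sin(2\pi z)/2\pi$. For an odd function $f$, let $\delta_f$ be the derivative with respect to $T$ in the direction $f$. Then $D(L)=\delta_{f_L}$ with $f_L=\sinh(Lz)/L$. Set
\[
\nabla(z)=\sum_k(2k+1)!!\,z^{-2k-2}\partial_k,\qquad W=\nabla(z)F,\qquad W_2=\nabla(z_1)\nabla(z_2)F .
\]
We have $\delta_f=\Res f\nabla$, where $\Res$ is the coefficient of $z^{-1}$.

Let $\Ring$ be the set of two-sided series $h=\sum h_mz^m$ such that the part $h_+$ with $m\ge0$ is entire of exponential type and the Borel transform
\[
\Res e^{xz}h=\sum_{m\ge0}h_{-m-1}\frac{x^m}{m!}
\]
is entire in $x$. Products converge absolutely in each coefficient, and $\Ring$ is a differential ring. Put $h_-=h-h_+$. The Borel transform takes products of negative series to convolutions, and multiplication by $e^{az}$ to translation by $a$. It takes $\nabla(z)$ to $xD(x)$.

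\subsection{A difference equation}
Put $u(x)=xv_n(x,\LL_{\hat1})$ and $\Delta u(x)=u(x+2\pi i)-u(x-2\pi i)$. Consider the equation
\begin{multline}\label{eq:diff}
\frac{\Delta u(x)}{2\pi i\hbar}=\int_0^x\!\!\int_0^ty(t-y)P_n(y,t-y)\,dy\,dt\\
+\sum_{j=2}^n\sum_\pm\int_0^{x\pm L_j}y\,v_{n-1}(y,\LL_{\widehat{1,j}})\,dy+2\delta_{n,3}+\delta_{n,1}\frac{x^2}8 .
\end{multline}
For the volume polynomials it is due to Du \cite{Du}; see also \cite{Sau}.

\begin{proposition}\label{prop:diff}
An admissible sequence satisfies \eqref{eq:Mir} if and only if it satisfies \eqref{eq:diff} for all $n$, $x\in\R$ and $L_j\in\Strip$.
\end{proposition}

\begin{proof}
By analytic continuation we may take the $L_j$ real. Let $q(x)$ be the right side of \eqref{eq:diff}, and let $\lambda(x)=1/(16\cosh^2(x/4))$. Then
\[
\int_\R\lambda=\frac12,\qquad\int_\R x^2\lambda=\frac{2\pi^2}3,\qquad \lambda(L-x)+\lambda(L+x)=-\frac12\partial_xH(x,L).
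\]
Integration by parts shows that the right side of \eqref{eq:Mir} is the convolution $(\lambda*q)(L_1)$ on $\R$. Since $\lambda(x\pm2\pi i)=-1/(16\sinh^2(x/4))$, the residue theorem in $\Strip$ gives
\begin{equation}\label{eq:inv}
\lambda*\Delta u=2\pi i\,\partial_xu .
\end{equation}
Hence \eqref{eq:Mir} says that $\lambda*h=0$, where $h=\Delta u/(2\pi i\hbar)-q$.

It remains to deduce $h=0$. The function $h$ grows at an exponential rate less than $1/2$. Its convolution $h_\epsilon$ with a narrow Gaussian is entire, with the same growth on horizontal strips. By \eqref{eq:inv}, $2\pi i\,\partial_xh_\epsilon=\Delta(\lambda*h_\epsilon)=0$. So $h_\epsilon$ is a constant, which is zero because $\int\lambda\ne0$. Let $\epsilon\to0$.
\end{proof}

\subsection{The Virasoro constraints}
Suppose that the $v_n$ are entire. For $k\ge-1$, the series $4e^{-F}V_ke^F$ is the coefficient of $z^{-2k-2}$ in
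\begin{equation}\label{eq:loop}
\mathcal E=(\Phi'+W)^2+W_2(z,z)+\frac1{4z^2}.
\end{equation}
The constraints therefore say that $D(L_2)\cdots D(L_n)\Res e^{xz}\mathcal E/z$ vanishes at $t=0$ for all $n$. The term $-2\theta'W/\hbar$ contributes minus the left side of \eqref{eq:diff}. The terms $W^2+W_2$, $2T'W$, $T'^2$ and $1/4z^2$ contribute the four terms on the right side, in that order. The remaining terms are divisible by $z^2$ and contribute nothing. Together with Proposition~\ref{prop:diff}, this proves the following.

\begin{proposition}\label{prop:Vir}
For sequences of entire functions, the Virasoro constraints are equivalent to \eqref{eq:diff}. If the sequence is also admissible, they are equivalent to \eqref{eq:Mir}.
\end{proposition}

\section{From a Riemann-Hilbert Problem to the KdV Hierarchy}\label{sec:RH}

\subsection{The problem}
As $\im z\to+\infty$ with $\re z$ bounded,
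\[
\theta(z)=-\frac{ze^{-2\pi iz}}{8\pi^2}\bigl(1+O(1/z)\bigr).
\]
For $j\in\mathbb Z$, the \emph{$j$-th valley} is the half-strip
\[
|\re z-a_j|<\frac14,\quad\im z>0,\qquad a_j=\frac34-\frac\beta{2\pi}-\frac j2 .
\]
On vertical lines in it, $\exp((-1)^j\Phi)$ decays doubly exponentially, provided $T=o(\theta)$.

With $\sigma_1,\sigma_3$ the Pauli matrices, let
\[
N=\begin{pmatrix}1&1\\z&-z\end{pmatrix},\qquad M_0=zN\sigma_3N^{-1}=\begin{pmatrix}0&1\\\zeta&0\end{pmatrix},\qquad K=z^{-1/2}Ne^{\Phi\sigma_3}.
\]
Note that $K(e^{i\pi}z)=K(z)(-i\sigma_1)$. Choose finitely many consecutive indices $j$ and numbers $\mu_j$. Put
\[
S_j=\begin{pmatrix}1&\mu_j\\0&1\end{pmatrix}\ (j\text{ even}),\qquad S_j=\begin{pmatrix}1&0\\\mu_j&1\end{pmatrix}\ (j\text{ odd}),
\]
and require that, in order of increasing $j$,
\begin{equation}\label{eq:cyc}
\prod_jS_j=-i\sigma_1 .
\end{equation}
Take piecewise analytic arcs $\gamma_j$ in the closed upper half $z$-plane, meeting only at their initial point $0$, with $\gamma_j$ asymptotic to a vertical line in the $j$-th valley. Let $\Sigma$ be their image in the $\zeta$-plane. The arcs are oriented outwards, and $+$ denotes the left side. We seek a matrix $Y(\zeta)$, holomorphic off $\Sigma$ and continuous up to $\Sigma\setminus\{0\}$, such that
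\begin{equation}\label{eq:RH}
\begin{gathered}
Y_+=Y_-KS_jK^{-1}\text{ on }\gamma_j,\qquad z^{-1/2}YN\text{ is bounded near }0,\\
Y=I+O(1/\zeta)\text{ at }\infty .
\end{gathered}
\end{equation}
A row vector satisfying the first line is called a \emph{row solution}.

By Liouville's theorem, a solution has determinant $1$ and is unique. Moving the arcs, with their ends kept in their valleys, gives an equivalent problem. If $T$ is entire, then by \eqref{eq:cyc} the matrix $YK$, taken to the right of all the arcs, continues to an entire function $\Psi(\zeta)$.

Let $\mathcal H_c$ be the Banach space of odd holomorphic functions on $|\re z|<c$ with norm $\sup|T'(z)|e^{-2\pi|\im z|}$. We always take $c$ larger than the supremum of $|\re z|$ on the arcs. The space contains the odd polynomials, and
\begin{equation}\label{eq:fL}
\|f_L\|\le e^{c|\re L|},\qquad L\in\Strip .
\end{equation}

\begin{lemma}\label{lem:RH}
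\begin{enumerate}
\item Let $T=0$. The set of $(\hbar,\mu)$ for which \eqref{eq:RH} is solvable is open, and $Y$ is holomorphic on it. In a connected one-parameter holomorphic family with a solvable member, $Y$ is meromorphic. If \eqref{eq:RH} is not solvable, there is a non-zero row solution that is $O(1/\zeta)$.
\item If \eqref{eq:RH} is solvable at $T=0$, it is solvable for $T$ in a ball of $\mathcal H_c$, holomorphically in $T$ and with uniform bounds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For large $R_0$, the jumps in $|\zeta|>R_0$ are close to $I$. A Neumann series gives a matrix $Q=I+O(1/\zeta)$ with these jumps only. By \eqref{eq:cyc}, there is also a matrix $Y^{\rm in}$ satisfying the first line of \eqref{eq:RH} with $Y^{\rm in}K$ piecewise constant. Write $Y=X_+Y^{\rm in}$ inside the circle $|\zeta|=2R_0$ and $Y=X_-Q$ outside. Then \eqref{eq:RH} becomes the Birkhoff factorization $X_-=X_+Y^{\rm in}Q^{-1}$ of an analytic loop with constant determinant. Its Toeplitz operator is Fredholm of index zero \cite{CG} and holomorphic in the parameters. The assertions follow from the analytic Fredholm theorem.

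(2) The quotient $Y_TY_0^{-1}$ must have the jump
\[
I+(e^{2(-1)^jT}-1)\,(Y_0K_0)_-(S_j-I)(Y_0K_0)_-^{-1}
\]
on $\gamma_j$. The second term vanishes at $0$, decays rapidly at infinity, and is $O(\|T\|)$ in H\"older norm. A Neumann series solves this problem.
\end{proof}

\subsection{The $\tau$-function}
We use the following form of the KdV hierarchy, due to Bertola, Dubrovin and Yang \cite{BDY}. Given $F$, put $U=\partial_0^2F$, $b=1+\partial_0W$ and
\[
M(z)=\begin{pmatrix}-\frac12\partial_0b&b\\(\zeta-2U)b-\frac12\partial_0^2b&\frac12\partial_0b\end{pmatrix}.
\]
Then $\exp(F)$ is a KdV $\tau$-function if and only if
\begin{equation}\label{eq:KdV}
M^2=\zeta I,\qquad W_2(z_1,z_2)=\frac{\tr M(z_1)M(z_2)-\zeta_1-\zeta_2}{(\zeta_1-\zeta_2)^2}.
\end{equation}
The first identity is the Lenard recursion, which says that $U$ solves the hierarchy. The second prescribes all second derivatives of $F$.

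\begin{theorem}\label{thm:tau}
If \eqref{eq:RH} is solvable at $T=0$, it defines a convergent KdV $\tau$-function $\exp(F)$ annihilated by all $V_k$. The $v_n$ are entire and have type $c$. Different multipliers $\mu$ give different potentials.
\end{theorem}

\begin{proof}
\emph{Expansions.} Let $\oint$ denote $1/2\pi i$ times the integral over a small circle about $\zeta=0$ and both sides of the part of $\Sigma$ outside it. Suppose that $h$ is holomorphic off $\Sigma$ and of polynomial growth, with jumps $O(e^{-2|\zeta|})$. By Cauchy's formula, $h$ has an asymptotic expansion at infinity, in which the coefficient of $\zeta^{-k-1}$ is $\oint\zeta^kh\,d\zeta=O(k!)$. So the expansion lies in $\Ring$. By dominated convergence, for even entire $\phi(z)$ of exponential type,
\begin{equation}\label{eq:res}
\text{the coefficient of $\zeta^{-1}$ in $\phi h\in\Ring$ equals }\oint\phi h\,d\zeta .
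\end{equation}
For a small odd polynomial $T$, let $\fY$ be the expansion of $Y$, and define
\[
\widetilde M=\fY M_0\fY^{-1},\qquad W=\tr(M_0\fY^{-1}\partial_\zeta\fY)=O(1/\zeta).
\]

\emph{The potential.} For an odd polynomial $f$, the matrix $(\delta_f\Psi)\Psi^{-1}$ is entire and of polynomial growth, hence a polynomial. Its expansion is $(\delta_f\fY)\fY^{-1}+f\widetilde M/z$. Therefore
\begin{equation}\label{eq:flow}
\delta_f\fY=-(f\widetilde M/z)_-\fY .
\end{equation}
It follows that $\delta_fW=-\tr\bigl(\widetilde M\,\partial_\zeta(f\widetilde M/z)_-\bigr)$, that is,
\begin{equation}\label{eq:two}
\nabla(z_2)W(z_1)=\frac{\tr\widetilde M(z_1)\widetilde M(z_2)-\zeta_1-\zeta_2}{(\zeta_1-\zeta_2)^2}
=-\frac12\tr\Bigl(\frac{\widetilde M(z_1)-\widetilde M(z_2)}{\zeta_1-\zeta_2}\Bigr)^2 .
\end{equation}
This is symmetric, so $W=\nabla F$ for a unique $F$ with $F(0)=0$.

Apply \eqref{eq:flow} repeatedly with $f=f_{L_j}$. The Borel transform of $D(L_2)\cdots D(L_n)W$ is then obtained from those of the entries of $\fY$ by finitely many convolutions, derivatives and averages of translations. Hence $v_n$ is entire.

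By \eqref{eq:res}, $F(T)=\int_0^1\oint(T/z)\,W|_{aT}\,d\zeta\,da$, with $Y$ in place of $\fY$. By Lemma~\ref{lem:RH}, this formula extends $F$ to a bounded holomorphic function on a ball of $\mathcal H_c$. Cauchy's inequalities and \eqref{eq:fL} give \eqref{eq:type} in the interior of $\Strip^n$, and so on $\Strip^n$.

\emph{KdV.} The matrix $(\partial_0\Psi)\Psi^{-1}=\widetilde M_+$ differs from $M_0$ by a traceless lower triangular matrix independent of $\zeta$. A lower unipotent gauge transformation, independent of $\zeta$, brings it to the form $\mathcal U=\bigl(\begin{smallmatrix}0&1\\\zeta-2U_1&0\end{smallmatrix}\bigr)$. It takes $\widetilde M$ to a traceless matrix $M_1$ with $\partial_0M_1=[\mathcal U,M_1]$ and $M_1^2=\zeta I$. The coefficient of $1/\zeta_2$ in \eqref{eq:two} shows that the upper right entry of $M_1$ is $b$. The last two equations then give $U_1=U$ and $M_1=M$. This proves \eqref{eq:KdV}.

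\emph{Virasoro constraints.} The entire matrix $(\partial_\zeta\Psi)\Psi^{-1}$ has the expansion
\[
\mathcal A=\frac1{2z}(\fY N)B(\fY N)^{-1},\qquad B=\Phi'\sigma_3-\frac{\sigma_1}{2z}+N^{-1}\fY^{-1}\fY'N .
\]
By \eqref{eq:res}, $\mathcal A$ contains no negative powers of $\zeta$. The matrix $B$ is traceless, and $B_{11}=\Phi'+W$. Moreover $\widetilde M'$ is conjugate to $\sigma_3+z[B,\sigma_3]$, so \eqref{eq:two} gives
\[
W_2(z,z)=-\frac{\tr\widetilde M'^2}{8z^2}=B_{12}B_{21}-\frac1{4z^2}.
\]
Hence the series \eqref{eq:loop} is $\mathcal E=\frac12\tr B^2=2\zeta\tr\mathcal A^2$. It contains only positive powers of $\zeta$, as required.

\emph{The multipliers.} The potential determines $\widetilde M$ at $T=0$ up to a constant lower unipotent conjugation. The same is then true of $\mathcal A=(\Phi'\widetilde M/2\zeta)_+$. In the $j$-th valley, the equation $\partial_\zeta\psi=\mathcal A\psi$ has a unique solution whose first entry is asymptotic to $z^{-1/2}\exp((-1)^j\Phi)$ and which decays there. The $\mu_j$ are the coefficients in the linear relations among three consecutive such solutions. So $F$ determines them.
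\end{proof}

\section{Solvability for Every Coupling}\label{sec:pos}

The \emph{principal problem} is \eqref{eq:RH} with $j=0,1,2$ and $\mu_0=\mu_1=\mu_2=-i$. These multipliers satisfy \eqref{eq:cyc}. The aim of this section is the following result.

\begin{theorem}\label{thm:solv}
The principal problem with $T=0$ is solvable for every $r>0$ and $0\le\beta\le\pi$.
\end{theorem}

\subsection{The arcs}\label{ss:arcs}
With $2\pi z=a+ib$ and $b>0$, the equation $\im\theta=0$ reads $a\tan a=b\coth b-1$. So it cuts out of the upper half-plane three domains adjacent to $0$, bounded by real segments and by curves asymptotic to $\re z=\pm\frac14,\pm\frac34$. Since $\theta$ is monotone along their boundaries, it maps each domain conformally onto a half-plane.

For $0<\alpha<\pi$ and $j=0,1,2$, let $\gamma_j(\alpha)$ be the preimage of the ray $(-1)^je^{i\alpha}\R_+$ in the $j$-th domain from the right. It is asymptotic to $\re z=\frac34-\frac\alpha{2\pi}-\frac j2$. For $\alpha=0,\pi$ we take the limiting arcs. One of them then has a corner at $z=\pm\frac12$, and $|\theta|$ still increases along it.

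If $2\epsilon\le\beta\le\pi-2\epsilon$, we may use the arcs
\begin{equation}\label{eq:arcs}
\gamma_0(\tfrac\pi2+\epsilon),\qquad\gamma_1(\tfrac\pi2),\qquad\gamma_2(\tfrac\pi2-\epsilon).
\end{equation}
The middle one is the imaginary half-axis. Since $\pm\re\theta>0$ on $\re z=\pm\frac12$, the other two do not meet these lines. In view of their asymptotes, $\sup|\re z|<1/2$ on the arcs \eqref{eq:arcs}.

\subsection{Small coupling}\label{ss:small}
For the phase $-w^3/3$, the principal problem has an explicit solution $Y^{\Ai}(w^2)$. Let $A(\xi)$ be the positive multiple of $\Ai(2^{-2/3}\xi)$ with $A(w^2)\sim w^{-1/2}e^{-w^3/3}$. Between the first two rays, the first row of $Y^{\Ai}K$ is
\begin{equation}\label{eq:Airy}
\bigl(A(\xi),\ e^{-i\pi/6}A(e^{-2\pi i/3}\xi)\bigr),\qquad\xi=w^2,
\end{equation}
and the second row is $-2\partial_\xi$ of the first. The other sectors follow by rotation. The three-term identity for $\Ai$ gives the multipliers $-i$, and $N(w)^{-1}Y^{\Ai}N(w)=I+O(w^{-3})$.

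We now make the standard local approximation \cite{Dei}. In a small fixed disc about $0$, define $w(z)$ by $w^3/3=\theta/\hbar$, and put
\[
Y^{\rm loc}=\Lambda\,Y^{\Ai}(w^2)\,\Lambda^{-1},\qquad \Lambda=Ne^{T\sigma_3}N^{-1}\operatorname{diag}(1,z/w).
\]
The matrix $\Lambda$ is holomorphic in $\zeta$. So $Y^{\rm loc}$ satisfies the first line of \eqref{eq:RH} in the disc, and it is $I+O(\hbar)$ on the boundary circle. Outside the disc, the jumps on arcs $\gamma_j(\alpha_j)$ with $|\alpha_j-\beta|\le\frac\pi2-\epsilon$ are exponentially close to $I$. Hence for small $r$ the problem is solvable, and
\begin{equation}\label{eq:small}
Y=XY^{\rm loc}\text{ in the disc},\quad Y=X\text{ outside},\quad X=I+O\Bigl(\frac r{1+|\zeta|}\Bigr).
\end{equation}
This is uniform in $\beta$ and in $\|T\|\le1$.

\subsection{A minimum principle}
Let $T=0$ and fix $\beta$. We use the arcs $\gamma_j(\beta)$, which do not depend on $r$. For a row solution $y=(y_1,y_2)$, put
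\[
(\varphi,\chi)=z^{-1/2}yN,\qquad\rho=\re(\varphi\bar\chi)=\frac{|y_1|^2-|\zeta||y_2|^2}{|\zeta|^{1/2}} .
\]
On $\gamma_0$ and $\gamma_2$ the jump is
\begin{equation}\label{eq:jump}
\varphi_+=\varphi_-,\qquad\chi_+=\chi_--i\omega\varphi,\qquad\omega=e^{-2|\theta|/r}.
\end{equation}
On $\gamma_1$ the two components exchange roles. Each of the three sectors of $\C\setminus\Sigma$, with a continuous branch of $z$, is thus bounded by one arc across which $\varphi$ is continuous and one across which $\chi$ is continuous. Since $\omega$ is real, $\rho$ is continuous on $\C$.

At a smooth point of $\gamma_0$ where $\varphi\ne0$, put $f=\chi/\varphi$. Let $\partial_s$ be the derivative along the arc and $\partial_n$ the derivative along its left normal. The Cauchy-Riemann equations give
\begin{equation}\label{eq:sign}
\partial_n\re f_+-\partial_n\re f_-=\partial_s\omega<0 .
\end{equation}
The same holds on the other two arcs, with $f=\varphi/\chi$ on $\gamma_1$.

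\begin{lemma}\label{lem:pos}
Let $y$ be a non-zero row solution.
\begin{enumerate}
\item If $\rho>0$ on $\C$, then $\log\rho$ is superharmonic on $\C$.
\item If $\rho\ge0$ on $\C$, then $\rho$ has at most countably many zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\log\rho=\log|\varphi|^2+\log\re f$. Near a point of a sector, or a smooth point of $\gamma_0$, the first term is harmonic. There $\re f$ is positive, and superharmonic by \eqref{eq:sign}, so its logarithm is superharmonic. The other arcs are treated alike. The origin and a possible corner are removable, by continuity.

(2) We claim that $\rho$ cannot vanish along a piece of an arc, say of $\gamma_0$. Otherwise, at a point of that piece where $\varphi\neq0$, we would have $\partial_n\re f_+\ge0\ge\partial_n\re f_-$, contrary to \eqref{eq:sign}. So $\varphi$ vanishes on the piece, and hence in an adjacent sector. Then $\rho$ vanishes on the other arc bounding that sector, and the same argument gives $\chi=0$. This forces $y=0$, and proves the claim.

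Since $\rho$ is piecewise real analytic along the arcs, it has countably many zeros there. Suppose it vanishes at an interior point of a sector with $(\varphi,\chi)\neq0$. Then $\chi/\varphi$ or $\varphi/\chi$ is an imaginary constant, by the open mapping theorem. So $\rho$ vanishes on the sector and its boundary, contrary to the claim. Finally, the common zeros of $\varphi$ and $\chi$ are isolated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solv}]
Call $r$ \emph{good} if the problem is solvable and the first row of $Y$ has $\rho>0$ on $\C$. For this row, $|\zeta|^{1/2}\rho=1+O(1/\zeta)$, locally uniformly in $r$. So the good values form an open set.

Small $r$ are good. To see this, first consider the Airy model. On the ray $\xi\ge0$, \eqref{eq:Airy} shows that $\rho$ is a positive multiple of $\Ai\cdot\Bi$, and so it is positive. By symmetry it is positive on all three rays. In each sector, $\chi/\varphi$ is holomorphic and tends to $1$ at infinity. By the maximum principle, $\rho\ge\mathrm{const}\cdot(|\varphi|^2+|\chi|^2)$ with a positive constant. Now the first row of $z^{-1/2}Y^{\rm loc}N$ is $(w/z)^{1/2}$ times that of the model. Its norm is bounded below in the disc, while the second row is bounded above. So \eqref{eq:small} gives $\rho>0$, both in the disc and outside it.

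Suppose that all $r<r_*$ are good. By Lemma~\ref{lem:RH}, for some $m\ge0$ the first row times $(r_*-r)^m$ converges, as $r\uparrow r_*$, to a non-zero row solution $y^*$ that is bounded at infinity. Its function $\rho^*\ge0$ is the locally uniform limit of $(r_*-r)^{2m}\rho$.

For $r<r_*$, the function $\log(|\zeta|^{1/2}\rho)$ is superharmonic on $\C\setminus\{0\}$ and tends to $0$ at infinity. Hence $\min_{|\zeta|=R}\rho\le R^{-1/2}$ for every $R$. If $m>0$, it follows that $\rho^*$ has a zero on every circle $|\zeta|=R$. This contradicts Lemma~\ref{lem:pos}, so $m=0$ and $y^*\to(1,0)$ at infinity.

Similarly, the minimum of $\rho$ on any circle centered at $\zeta_0$ is at most $\rho(\zeta_0)$. So a zero of $\rho^*$ at $\zeta_0$ would give a zero on each such circle. Hence $\rho^*>0$ on $\C$, and in particular $y^*$ has no zeros.

Let $y=O(1/\zeta)$ be a row solution at $r_*$. The determinant of $y^*$ and $y$ is entire and tends to $0$, so it vanishes. Then $y=\phi y^*$, with $\phi$ entire and tending to $0$. Thus $y=0$, and the problem is solvable at $r_*$ by Lemma~\ref{lem:RH}. So $r_*$ is good, and therefore every $r$ is good.
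\end{proof}

\subsection{The existence statements}
Let $0<\beta<\pi$, and apply Theorem~\ref{thm:tau} to the principal problem on the arcs \eqref{eq:arcs}. We obtain a KdV solution of the Virasoro constraints, entire and of type $c<1/2$. It satisfies \eqref{eq:Mir} by Proposition~\ref{prop:Vir}, and is holomorphic in $\hbar$ by Lemma~\ref{lem:RH}.

By \eqref{eq:small}, the bound \eqref{eq:type} is uniform as $\hbar\to0$ with $2\epsilon\le\beta\le\pi-2\epsilon$. The integral operators in \eqref{eq:Mir} increase an exponential rate $c<1/2$ by an arbitrarily small amount. Each substitution of \eqref{eq:Mir} into itself therefore gains a factor $\hbar$. So $v_n$ has an asymptotic expansion in $\hbar$, whose coefficients obey Mirzakhani's recursion. They are the volumes.

This proves Theorem~\ref{thm:Vir}(1) and the existence part of Theorem~\ref{thm:main}.

For Theorem~\ref{thm:Vir}(3), let $0\le\beta\le\pi$, and add $d$ further arcs with multiplier $0$ to the principal problem. The map $(\mu_0,\mu_1,\mu_2)\mapsto S_0S_1S_2$ is a local isomorphism onto $SL_2(\C)$ where $\mu_1\neq0$. Hence \eqref{eq:cyc} can be solved for $\mu_0,\mu_1,\mu_2$ when the new multipliers take arbitrary small values. The problem stays solvable by Lemma~\ref{lem:RH}, and Theorem~\ref{thm:tau} gives the family.

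\section{Uniqueness}\label{sec:uniq}

Let $(v_n)$ be any solution of \eqref{eq:Mir} of type $c<1/2$. Fix $c'\in(c,1/2)$ close to $1/2$.

\subsection{A second order equation}
For a complex measure $\nu$ on $\Strip$, put $\|\nu\|=\int e^{c|\re L|}\,d|\nu|$. By \eqref{eq:type},
\[
Z(\nu)=\exp\sum_{n\ge1}\frac1{n!}\int v_n\,d\nu^{\otimes n}
\]
is bounded and holomorphic for small $\|\nu\|$. The operator $D(L)$ is the derivative in the direction of the unit mass at $L$. Put $Z_1(x)=xD(x)Z$ and $Z_2(x,y)=xyD(x)D(y)Z$. By Proposition~\ref{prop:diff}, summed over $n$,
\begin{multline}\label{eq:gen}
\frac{\Delta Z_1(x)}{2\pi i\hbar}=\int_0^x\!\!\int_0^tZ_2(y,t-y)\,dy\,dt\\
+\sum_\pm\int d\nu(L)\int_0^{x\pm L}Z_1(y)\,dy+\Bigl(\nu(\Strip)^2+\frac{x^2}8\Bigr)Z .
\end{multline}

From now on $\nu$ is supported on the segment $[0,2\pi i]$, and we regard it as a measure on $[0,2\pi]$. It corresponds to
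\[
T(z)=\int\frac{\sin az}a\,d\nu(a),\qquad t_0=\int d\nu .
\]
Let $\Ball_R$ be the ball of such measures of radius $R$, and let $\|\cdot\|_R$ be the supremum norm on it. The radius $R$ is small and will be decreased finitely many times.

Let $m_z$ be the measure $e^{-zx}dx$ on $[0,\infty)$, and put
\[
g_\pm(z;\nu)=Z(\nu\mp m_z).
\]
The half-line may be replaced by a path that first goes to $2\pi i$ or $-2\pi i$ and then runs horizontally. With a suitable choice, $\|m_z\|=O(1/z)$ and $\|\partial_zm_z\|=O(1/z^2)$ on $\re z\ge c'$. So $g_\pm$ are holomorphic there for large $|z|$, and
\begin{equation}\label{eq:ext}
g_\pm\to Z,\qquad g_\pm'\to0\qquad(z\to\infty,\ \re z\ge c'),
\end{equation}
uniformly on $\Ball_R$.

\begin{proposition}\label{prop:BPZ}
Let $\partial_h$ be the derivative in the direction of the measure
\[
h=y\Bigl(\frac{z\sin((2\pi-y)z)}{2\pi\hbar}+\int_{[y,2\pi]}\bigl(1-\cos((a-y)z)\bigr)\,d\nu(a)\Bigr)dy
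\]
on $[0,2\pi]$. Then
\begin{equation}\label{eq:g}
\bigl(z^{-2}e^{\pm2\Phi}g_\pm'\bigr)'=z^{-2}e^{\pm2\Phi}\mathcal Q_\pm g_\pm,\qquad
\mathcal Q_\pm=2\partial_h-\Bigl(t_0\mp\frac1z\Bigr)^2-\frac1{4z^2}.
\end{equation}
Equivalently, both functions $\psi_\pm=z^{-1/2}e^{\pm\Phi}g_\pm$ satisfy
\begin{equation}\label{eq:psi}
4\zeta\,\partial_\zeta^2\psi=(\Phi'^2-t_0^2+2\partial_h)\psi .
\end{equation}
\end{proposition}

\begin{proof}
We may take $z$ real and large. Write $g=g_\pm$, and let $\mathcal L$ be the Laplace transform in $x$. With $Z_1,Z_2$ evaluated at $\nu\mp m_z$,
\[
g'=\pm\mathcal LZ_1,\qquad g''=\int_0^\infty\!\!\int_0^\infty e^{-z(x+y)}Z_2\,dx\,dy\mp\mathcal L(xZ_1).
\]
Evaluate \eqref{eq:gen} at $\nu\mp m_z$ and apply $z\mathcal L$. We shift contours and use that $Z_1$ is odd. The left side becomes
\[
\frac{2\theta'}\hbar\mathcal LZ_1+\frac z{\pi\hbar}\int_0^{2\pi}y\sin((2\pi-y)z)\,D(iy)g\,dy .
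\]
The first term on the right becomes $g''\pm\mathcal L(xZ_1)$. In the second term, $\nu$ contributes
\[
2T'\mathcal LZ_1-2\int d\nu(a)\int_0^ay\bigl(1-\cos((a-y)z)\bigr)D(iy)g\,dy,
\]
and $\mp m_z$ contributes $\mp\mathcal L(xZ_1)\mp2z^{-1}\mathcal LZ_1$. The last term becomes $((t_0\mp1/z)^2+1/4z^2)g$. Collecting terms gives \eqref{eq:g}.

Direct integration shows that $2\partial_h\Phi=\Phi''-2(\Phi'-t_0)/z$. With this identity, \eqref{eq:g} is equivalent to \eqref{eq:psi}.
\end{proof}

\subsection{Estimates}
The operator $\partial_h$ is unbounded. We control it by Cauchy's inequality
\[
\|\partial_hg\|_{R-\delta}\le\delta^{-1}\|g\|_R\sup_\nu\|h\| .
\]

After division by $\zeta$, the coefficients of \eqref{eq:psi} are entire in $\zeta$. With $E=Ce^{2\pi|\im z|}$, we have $|\Phi'^2-t_0^2|\le E^2|\zeta|$ and $\|h\|\le E|\zeta|$. Solve \eqref{eq:psi} by Picard iteration along a segment of length $l$, losing radius $\delta/k$ at each of $k$ steps. The $k$-th iterate has norm at most
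\[
(E^2+Ek/\delta)^k\,l^{2k}/(2k)! ,
\]
with $E$ maximized over the segment. The sum converges. So, on a smaller ball, $\psi_\pm$ extend to entire functions of $\zeta$. Starting from the point of $\re z=c'$ at the same height, we also obtain
\begin{equation}\label{eq:crude}
\log\|\psi_\pm\|_R\le C|z|^2e^{2\pi\im z}\qquad(|\re z|\le c',\ \im z\text{ large}).
\end{equation}

In the next two lemmas, $\psi$ is any solution of \eqref{eq:psi} that is entire in $\zeta$ with values in the bounded holomorphic functions on $\Ball_R$. We write $g_\pm=z^{1/2}e^{\mp\Phi}\psi$, and these satisfy \eqref{eq:g}. High in the half-strip $|\re z|\le c'$, we have $\Phi'=-\hbar^{-1}\theta'(1+O(1/z))$ and $\|h\|=O(\theta'/z^2)$. Hence
\begin{equation}\label{eq:Q}
\|\mathcal Q_\pm g\|_{R'-\delta}\le\frac{C|\theta'|}{\delta|z|^2}\|g\|_{R'},\qquad0<\delta<R'\le R .
\end{equation}

\begin{lemma}\label{lem:prop}
Let $\ell,\ell'$ be vertical half-lines in adjacent valleys, with $e^{\pm\Phi}$ decaying on $\ell$. Suppose that along $\ell$ we have $g_\pm\to g_\infty$ and $g_\pm'\to0$, uniformly on $\Ball_R$. Then the same holds along $\ell'$, uniformly on $\Ball_{R/2}$.
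\end{lemma}

\begin{proof}
Take $z_0\in\ell$ and $z_1\in\ell'$ at the same large height $y$. Their images under $\mp\theta/\hbar$ lie in the left and right half-planes respectively. Join the images by two segments meeting on the imaginary axis, at comparable distance from $0$. This gives a path of bounded length from $z_0$ to $z_1$. Along it, $\re(\pm\Phi'dz)\ge\mathrm{const}\cdot|\theta'dz|$ for all $\nu\in\Ball_R$, with a positive constant.

Integrating \eqref{eq:g} twice along this path gives
\[
g_\pm(z)=g_\pm(z_0)+O\bigl(g_\pm'(z_0)\bigr)+\int_{z_0}^zk(z,t)\,\mathcal Q_\pm g_\pm(t)\,dt,\qquad k=O(1/\theta').
\]
By \eqref{eq:Q}, the $m$-th power of this Volterra operator has norm at most $(Cm/y^2)^m/m!$ from radius $R$ to radius $3R/4$. So $g_\pm=g_\infty+o(1)$ along the path, on $\Ball_{3R/4}$. Integrating \eqref{eq:g} once now gives $g_\pm'(z_1)=O(g_\pm'(z_0))+O(y^{-2})$ on $\Ball_{R/2}$.
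\end{proof}

For a scalar equation, a solution whose dominant coefficient vanishes is recessive. The following substitute is enough for us.

\begin{lemma}\label{lem:rec}
Let $\ell$ be a vertical half-line in a valley where $e^\Phi$ grows. If $g_+\to0$ and $g_+'\to0$ along $\ell$, uniformly on $\Ball_R$, then $\|g_-\|_{R/4}=O(e^{C|z|})$ on $\ell$.
\end{lemma}

\begin{proof}
Parametrize $\ell$ by $p=-\re(\theta/\hbar)$. Then $|\theta'|\asymp p$, $|dz/dp|\asymp1/p$ and $|z|\asymp\log p$. Moreover $d\re\Phi/dp\to1$, uniformly in $\nu$. Put $\eta(p)=1/\log p$ and $\varepsilon(p)=-d\eta/dp=1/(p\log^2p)$. Let $P$ be large and $m=\lfloor P\rfloor$. The constants below do not depend on $P$.

\emph{Step 1: $g_+$ decays exponentially.} Integrate \eqref{eq:g} once from $P$ and once from infinity. For $p\ge P$ this gives $g_+=g_0+\mathcal Vg_+$, where $\|g_0(p)\|_R\le Ce^{P-p}$ and
\[
\|\mathcal Vg(p)\|_{R'-\delta}\le\frac C\delta\int_p^\infty dq\int_P^qe^{-\frac{15}8(q-s)}\varepsilon(s)\|g(s)\|_{R'}\,ds .
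\]
For $k\le m$, the function $e^s\varepsilon(s)\eta(s)^k$ increases on $[P,\infty)$. So $\mathcal V$ turns the bound $\eta^k$ into $C\eta^{k+1}/((k+1)\delta)$. It turns the bound $e^{P-p}$ into $C\delta^{-1}\varepsilon(P)e^{P-p}$.

Take $\delta=R/2m$, so that $C\varepsilon(P)/\delta\le1/2$. From $g_+=\sum_{k<m}\mathcal V^kg_0+\mathcal V^mg_+$ we get
\[
\|g_+(2P)\|_{R/2}\le Ce^{-P}+(C\eta(P))^m\le Ce^{-P}.
\]
Since $g_-=e^{2\Phi}g_+$, it follows that $\|g_-(p)\|_{R/2}\le Ce^{7p/4}$.

\emph{Step 2: $g_-$ grows at most linearly in $p$.} We have
\[
z^{-2}e^{-2\Phi}g_-'=z^{-2}(g_+'+2\Phi'g_+)\to0 .
\]
So we may integrate \eqref{eq:g} once from infinity and once from $P$. This gives $g_-=g_-(P)+\mathcal Wg_-$, where
\[
\|\mathcal Wg(p)\|_{R'-\delta}\le\frac{C\varepsilon(P)}\delta\int_P^pdq\int_q^\infty e^{-\frac{15}8(s-q)}\|g(s)\|_{R'}\,ds .
\]
For $0<a\le7/4$, the operator $\mathcal W$ multiplies the bound $e^{a(p-P)}$ by at most $C\varepsilon(P)/(a\delta)$.

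We allow a total loss of radius $\delta_P=C_1/\log^2P$, and use
\[
g_-=\sum_{k<m}\mathcal W^kg_-(P)+\mathcal W^mg_-
\]
on $[P,2P]$. For $1\le k<m$, take $a=k/m$ and $\delta=\delta_P/k$. The $k$-th term is then at most $(C/C_1)^k\|g_-(P)\|_{R'}$. For the last term, take $a=7/4$ and $\delta=\delta_P/m$. By Step~1 it is at most $C(C/C_1)^me^{7P/2}$. For a large fixed $C_1$ we conclude that
\[
\sup_{P\le p\le2P}\|g_-(p)\|_{R'-\delta_P}\le2\|g_-(P)\|_{R'}+1,\qquad R/4\le R'\le R/2 .
\]
Apply this with $P=2^jP_0$, $j\ge0$. The losses $\delta_P$ add up to less than $R/4$ when $P_0$ is large. Hence $\|g_-(p)\|_{R/4}=O(p)$, which is the assertion.
\end{proof}

\subsection{End of the proof}
We return to $\psi_\pm$. On the line $\re z=c'$, their behavior is given by \eqref{eq:ext}. On the line $\re z=-c'$, apply \eqref{eq:ext} at $e^{-i\pi}z$. As $\im z\to+\infty$ this gives
\begin{equation}\label{eq:left}
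\psi_-=i\,z^{-1/2}e^{\Phi}\bigl(Z+o(1)\bigr),\qquad\re z=-c',
\end{equation}
and the derivative of the last factor tends to $0$.

\emph{Real coupling.} By symmetry we may take $\beta=0$. The line $\re z=c'$ lies in valley $1$, where $e^{-\Phi}$ decays. The line $\re z=-c'$ lies in valley $2$. By Lemma~\ref{lem:prop}, $\psi_-=z^{-1/2}e^{-\Phi}(Z+o(1))$ on the second line. Since $Z(0)=1$, the function $\psi_-$ grows there. By \eqref{eq:left} it decays. This contradiction shows that there is no admissible solution.

\emph{Non-real coupling.} Let $0<\beta<\pi$. For $c'$ close to $1/2$, the lines $\re z=c'$ and $\re z=-c'$ lie in valleys $0$ and $2$, and the arcs \eqref{eq:arcs} lie between them. Let $Y$ and $\Psi$ belong to the principal problem, with the function $T$ determined by $\nu$. They exist for small $\nu$, by Theorem~\ref{thm:solv} and Lemma~\ref{lem:RH}. Consider the entire row vector
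\[
\mathbf e(\zeta)=(\psi_+,\psi_-)\Psi^{-1}=(\psi_+,\ \psi_--i\psi_+)(\Psi S_0)^{-1}.
\]
On $\re z\ge c'$ we have $\Psi=YK$, so \eqref{eq:ext} gives $\mathbf e\to(Z(\nu),0)$ there.

Let $\ell$ be a vertical half-line in valley $1$. Apply Lemma~\ref{lem:prop} to $\psi_+$, starting from valley $0$, and to $\psi_-$, starting from valley $2$. Along $\ell$ we find
\[
z^{1/2}e^{-\Phi}\psi_+\to Z,\qquad z^{1/2}e^{-\Phi}\psi_-\to iZ .
\]
Lemma~\ref{lem:rec} therefore applies to $\psi_--i\psi_+$, which is thus $O(e^{C|z|}|e^{-\Phi}|)$. On $\ell$ the columns of $\Psi S_0$ are $O(|z^{1/2}e^{\Phi}|)$ and $O(|z^{1/2}e^{-\Phi}|)$, and its determinant is constant. Hence $\mathbf e=O(e^{C|z|})$ on $\ell$.

Valley $1$ contains the imaginary axis. Choose two such lines $\ell$, one on each side of the axis. They divide the half-strip $|\re z|\le c'$, $\im z>0$ into three half-strips of width less than $1/2$. In each of them, $\mathbf e$ satisfies a bound of the form \eqref{eq:crude}. The Phragm\'en-Lindel\"of theorem gives $\mathbf e=O(e^{C|z|})$ in all three. Applied once more, to the whole half-strip, it shows that $\mathbf e$ is bounded there.

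The half-strip and the half-plane $\re z\ge c'$ together cover the $\zeta$-plane. By Liouville's theorem, $\mathbf e=(Z(\nu),0)$. In other words,
\begin{equation}\label{eq:Sato}
\frac{Z(\nu-m_z)}{Z(\nu)}=Y_{11}(\zeta)+zY_{12}(\zeta).
\end{equation}

The right side of \eqref{eq:Sato} does not depend on the solution $(v_n)$. Let $Z$ and $\widetilde Z$ come from two admissible solutions, and put $\mathcal F=\log(Z/\widetilde Z)$. Then $\mathcal F(\nu-m_z)=\mathcal F(\nu)$ for $\nu\in\Ball_R$. Watson's lemma, as $z\to+\infty$, gives the formal identity
\[
\exp\Bigl(-\sum_k(2k-1)!!\,z^{-2k-1}\partial_k\Bigr)\mathcal F=\mathcal F\qquad\text{on }\Ball_R .
\]
Its coefficients show successively that $\partial_0\mathcal F=0$, $\partial_1\mathcal F=0$, and so on. Hence the two solutions have the same Taylor series, and they coincide.

This completes the proof of Theorem~\ref{thm:main}. With Proposition~\ref{prop:Vir}, it also proves Theorem~\ref{thm:Vir}(2).

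\end{document}
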